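\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\bv{\mathbf{v}}
\def\bV{\mathbf{V}}
\def\eps{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dn}{\partial_\nu^a}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Separation of competing species under fractional diffusion]
{Lotka-Volterra competition with fractional diffusion:\\
separation of the supports of three or more species}
\author{Claude}
\date{Autonomous unpublished manuscript}

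\begin{document}

\begin{abstract}
We study the limits, as $\beta\to+\infty$, of nonnegative solutions to
\[
(-\Delta)^s u_i=f_i(x,u_i)-\beta u_i^p\sum_{j\neq i}a_{ij}u_j^p,\qquad i=1,\dots,k,
\]
with arbitrary positive coefficients $a_{ij}$. We prove that if $s\le1/2$ and at least three
densities survive, then no two of them touch. The gap between two supports is at least
$c\sigma^{1/(1-2s)}$ for $s<1/2$, and $e^{-C/\sigma}$ for $s=1/2$, where $\sigma$ is the size
of the remaining densities. It follows that each density solves a fractional obstacle problem
and is of class $\C^{1,s}$, and that its free boundary obeys the regularity theory of that
problem. The gap estimates, the exponent $1+s$ and the threshold $s=1/2$ are sharp.
For $s>1/2$, the set where three densities meet is empty if $s$ is close to $1/2$; when
$a_{ij}=a_{ji}$, it has dimension less than $N-1$ for every $s$.
\end{abstract}

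\maketitle

\section{Introduction}

Consider $k$ nonnegative densities which diffuse, react and compete according to
\begin{equation}\label{eq:sys}
(-\Delta)^s u_i=f_i(x,u_i)-\beta u_i^p\sum_{j\neq i}a_{ij}u_j^p
\end{equation}
in an open subset of $\R^N$, $N\ge1$. Here $0<s\le1$, the parameters $\beta$, $p$, $a_{ij}$
are positive, and $p=1$ gives the Lotka-Volterra model. As $\beta\to+\infty$ the densities
segregate. One then asks for estimates which do not depend on $\beta$, and for a description of
the limiting densities and of the territories they occupy. This paper is about the second
question.

For $s=1$ the picture is well established. Uniform H\"older and Lipschitz bounds are proved in
\cite{ctv,ckl,sz,zhang}. When the coefficients are equal, the territories fill the domain and
meet along regular hypersurfaces, away from a singular set of codimension two, and the limiting
densities are Lipschitz continuous and no better \cite{ckl,tt}.

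For $s<1$, the variational (Gross-Pitaevskii) interaction is studied in \cite{tvz1,tvz2,tz},
and system \eqref{eq:sys} was investigated by Verzini and Zilio \cite{vz}. For $k=2$ they showed
that a linear combination of the limiting densities solves a semilinear equation. Thus the two
densities are Lipschitz continuous and, under suitable assumptions on $f_i$, they leave no open
set unoccupied, just as for $s=1$. For $k\ge3$ they proved H\"older estimates and derived a
system of differential inequalities for the limit. To our knowledge, the optimal regularity of
the limit and the structure of its free boundary have remained open for $k\geq3$.

We answer both questions when $s\le1/2$, and the answer is unlike the one for $s=1$ or $k=2$.
\emph{A third species, however small and wherever it lives, opens an empty region between any
other two.} There are then no interfaces and no junctions, and the densities are more regular
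than Lipschitz.

Following \cite{vz}, we work with the localized extension \cite{cs} of \eqref{eq:sys}. Let
$X=(x,y)\in\R^N\times\R$ and $a=1-2s$. For $x_0\in\R^N$, let $B_r^+(x_0)$ be the upper half of
the ball of radius $r$ centered at $(x_0,0)$, and let $B_r'(x_0)\subset\R^N$ be its flat
boundary. With $L_av=-\div(y^a\nabla v)$ and $\dn v=-\lim_{y\to0^+}y^a\partial_yv$, the problem
is
\[
\begin{cases}
L_av_i=0&\text{in }B_1^+\\
\dn v_i=f_i(x,v_i)-\beta v_i^p\sum_{j\ne i}a_{ij}v_j^p&\text{on }B_1',
\end{cases}\leqno(P)_\beta
\]
understood weakly in $H^{1;a}=H^1(y^a\,dx\,dy)$. Throughout, $0<s<1$, $k\ge3$, and
\[
f_i\text{ is Lipschitz continuous},\qquad f_i(x,0)=0.
\]
A \emph{limiting profile} $\bv=(v_1,\dots,v_k)$ is a limit, locally uniform in
$B_1^+\cup B_1'$, of solutions of $(P)_{\beta_n}$ with values in $[0,\bar m]^k$, where
$\beta_n\to+\infty$. By \cite[Theorem 1.6]{vz}, every such sequence of solutions has a
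convergent subsequence if $p\ge1$ or if $a_{ij}=1$. We write
\[
u_i=v_i(\cdot,0),\qquad S_i=\overline{\{u_i>0\}}\cap B_1',\qquad
\Gamma_i=\partial\{u_i>0\}\cap B_1',\qquad b_{ij}=a_{ij}/a_{ji}.
\]
A component $v_i$ is \emph{nontrivial} if $v_i\not\equiv0$, in which case $v_i>0$ in $B_1^+$.
For the extension of a solution of \eqref{eq:sys} this only requires that the $i$-th species be
present somewhere in $\R^N$, possibly far from $B'_1$.

\begin{theorem}\label{thm:gap}
Let $0<s\le1/2$ and let $\bv$ be a limiting profile. Let $i\ne j$, and suppose that
$\sigma:=\sum_{l\ne i,j}v_l(0,1/2)$ is positive. Then
\[
\dist\big(S_i\cap B'_{1/2},\,S_j\big)\ge
\begin{cases}c\,\sigma^{1/(1-2s)}&\text{if }s<1/2,\\
\exp(-C/\sigma)&\text{if }s=1/2,\end{cases}
\]
where $c,C>0$ depend only on $N$, $s$, $k$, the coefficients, $\bar m$ and the Lipschitz
constants of the reaction terms. In particular, if $\bv$ has at least three nontrivial
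components, then $S_1,\dots,S_k$ are pairwise disjoint.
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $0<s\le1/2$ and let $\bv$ be a limiting profile with at least three nontrivial components.
Then, for every $i$:
\begin{itemize}
\item near each point of $S_i$, $u_i$ coincides with a solution $U$ of an obstacle problem
$\min\{(-\Delta)^sU-g,\,U\}=0$, with $g$ Lipschitz continuous;
\item $u_i\in\C^{1,s}_{\loc}(B_1')$;
\item $\Gamma_i$ is a $\C^{1,\gamma}$ hypersurface, for some $\gamma>0$, near each
$x_0\in\Gamma_i$ at which $u_i(x)$ is not $o(|x-x_0|^{1+s})$.
\end{itemize}
If moreover $f_i(x,t)=0$ for small $t$, then these hypersurfaces are analytic, and the whole of
$\Gamma_i$ is countably $(N-1)$-rectifiable, with locally finite $(N-1)$-dimensional Minkowski
content.
\end{theorem}

Neither statement can be improved.

\begin{theorem}\label{thm:sharp}
Let $p=1$ and $f_i\equiv0$.
\begin{enumerate}
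\item For all $k\geq3$, $(a_{ij})$ and $s\in(0,1)$ there is a uniformly bounded family of
limiting profiles, indexed by small $\eps>0$, with all components nontrivial and
$c\eps\le\sum_{l\ge3}v_l(0,1/2)\le C\eps$, such that
\[
\dist\big(S_1\cap B'_{1/2},S_2\big)\le
\begin{cases}C\eps^{1/(1-2s)}&\text{if }s<1/2,\\
\exp(-c/\eps)&\text{if }s=1/2,\end{cases}
\]
while for $s>1/2$ the sets $S_1$, $S_2$ meet along a hypersurface and $u_1\notin\C^1$.
\item For $k=3$ and $a_{ij}=1$ there is a limiting profile with three nontrivial components and
$u_1=(x_1^+)^{1+s}$.
\end{enumerate}
\end{theorem}

Since contact is possible when $s>1/2$, in this range we turn to the set of multiple junctions
\[
T=\{x\in B_1':x\text{ belongs to at least three of the sets }S_i\},
\]
which is relatively closed.

\begin{theorem}\label{thm:triple}
Let $1/2<s<1$ and let $\bv$ be a limiting profile. Near each point of $B_1'\setminus T$ all the
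traces vanish except at most two, $u_i$ and $u_j$, and $u_i-b_{ij}u_j\in\C^{1,\alpha}$ for every
$\alpha<2s-1$. Furthermore, there are $s_0>1/2$, depending only on $N$, $k$, $(a_{ij})$, and
$\delta\in(0,1)$, depending also on $s$, such that:
\begin{enumerate}
\item if $s<s_0$, then $T=\emptyset$;
\item compact subsets of $T$ have upper Minkowski dimension at most $N-\delta$;
\item if $a_{ij}=a_{ji}$ for all $i\neq j$, then this dimension is at most $N-1-\delta$. In
particular $\mathcal H^{N-1}(T)=0$, and $T=\emptyset$ if $N=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $f_i(x,0)=0$ cannot be dropped. As noted in \cite[Remark 1.5]{vz}, one may append
to any two-species solution the component $y^{2s}$, with reaction term $-2s$, without affecting
the other two.
\end{remark}

\begin{remark}
For $s>1/2$ the description is not complete. We expect $T$ to be nonempty for some profiles when
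$N\geq2$ and $s$ is close to $1$, and to have dimension at most $N-2$, but we prove neither fact.
Nor do we analyze the two-species points at which $\nabla(u_i-b_{ij}u_j)$ vanishes.
\end{remark}

The mechanism is as follows. Individuals of a third species jump into the territories of the
other two and are annihilated there. This acts on the residents as a mortality which does not
tend to zero with their density. Near a would-be interface, $w=v_1-b_{12}v_2$ therefore solves a
two-phase obstacle problem, whose forcing has a jump of size $\sigma$. At scale $r$ the jump
contributes $\sigma r^{2s}$, and it prevails over a linear profile exactly when $s\le1/2$. The
main difficulty is to exclude points where three or more species meet. There no scalar equation
is available, and we know of no frequency formula. We show instead that the species present at
such a point have comparable size at every scale, and that this forces a vanishing order
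strictly less than $2s$. For $s\le1/2$ this contradicts a Liouville theorem.

To conclude, we indicate the closest earlier work. The combinations $\hat v_i$ defined below, the
use of a two-phase monotonicity formula for their positive and negative parts, and the
observation that a thin obstacle problem arises near points where only one species is present,
come from \cite[Section 5]{vz}. For the \emph{scalar} two-phase fractional obstacle problem with
constant coefficients, separation of the phases when $s\le1/2$ is a theorem of Allen, Lindgren
and Petrosyan \cite{alp}, proved with a Weiss formula and a classification of blow-ups; see also
\cite[Appendix B]{cf}. We need variable coefficients and an explicit gap, and we give a different
proof in Section \ref{sec:gap}. Lemma \ref{lem:sizes}(iii) plays the part of the clean-up lemma
of \cite{ckl}, and the Kato inequality in Lemma \ref{lem:finite} is an idea of Wang and Zhang
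\cite{wz}. Gaps between species also appear in \cite{cpq}, where they are prescribed by the range
of the interaction, and an obstacle problem of a different kind arises in \cite{am}, for two
species with diffusions of different orders.

\section{Preliminary results}

We collect here the linear estimates we need, and the first properties of limiting profiles.
Test functions are not required to vanish on $\{y=0\}$. We say that $z$ is a \emph{subsolution
with source $g$} if
\[
\int y^a\nabla z\cdot\nabla\varphi\,dX\le\int g\,\varphi(x,0)\,dx
\qquad\text{for every test function }\varphi\ge0 .
\]
The source is omitted when it is zero, and supersolutions are defined likewise. If $L_az=0$, the
left hand side defines the distribution $\dn z$. Note that $L_ay^{2s}=0$ and $\dn y^{2s}=-2s$.

We will use Kato's inequality in the following form. If $z$ is continuous and $L_a$-harmonic, and
$\dn z\le g\in L^\infty$ on the open set $\{z(\cdot,0)>0\}$, then $z^+$ is a subsolution with
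source $g\chi_{\{z>0\}}$. To see this, test with $\varphi\min\{(z-t)^+/t,1\}$ and let $t\to0^+$.

\begin{lemma}\label{lem:lin}
Let $z\in H^{1;a}_{\loc}$ be continuous in $B_2^+\cup B_2'$.
\begin{itemize}
\item[(a)] If $z\ge0$ is a subsolution with source $\Lambda z+\kappa$, $\kappa\geq0$, then
\[
\sup_{B_1^+}z+\|\nabla z\|_{L^2(B_1^+,y^a)}\le C_\Lambda\Big(\int_{B_{3/2}^+}y^az+\kappa\Big).
\]
If $z\ge0$ is a supersolution, then $\int_{B_{3/2}^+}y^az\le C\inf_{B_1^+}z$.
\item[(b)] If $z\ge0$ is $L_a$-harmonic, then $z\ge c\,z(0,1)\,y^{2s}$ in $B_{3/2}^+$, and
\[
\int_{B'_{3/2}}z(x,y)\,dx\le Cz(0,1)\qquad\text{for }0\le y\le1.
\]
\item[(c)] If $z$ is $L_a$-harmonic and vanishes on $B_2'$, then $z/y^{2s}$ is smooth up to
$B_2'$, and its $\C^m(B_1^+)$ norm is at most $C_m\sup|z|$. In particular $\dn z$ is smooth.
\item[(d)] If $z$ is $L_a$-harmonic and $|z|,|\dn z|\le1$, then
$\|z\|_{\C^{0,\alpha}(B_1^+)}\le C$ for some $\alpha>0$. Moreover, in $B_1'$ the trace of $z$ has
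modulus of continuity $Ct^{2s}$ if $s<1/2$, and $Ct\log(e/t)$, $t\leq1$, if $s=1/2$. If $s>1/2$
it is bounded in $\C^{1,\alpha}$ for every $\alpha<2s-1$.
\end{itemize}
The constants in {\rm(a)--(c)} and in the first assertion of {\rm(d)} are uniform for $s$ in
compact subsets of $(0,1)$.
\end{lemma}

These facts are standard, and the radii can be changed by scaling and covering. Part (a) consists
of the local maximum principle and the Caccioppoli and weak Harnack inequalities \cite{fks,jlx}.
The first half of (b) is Hopf's lemma in the form given by the boundary Harnack principle
\cite{css}. For the second half, let $\phi$ be the first Dirichlet eigenfunction of $B'_{8/5}$.
Then $m(y)=\int z\phi\,dx$ satisfies $(y^am')'\le Cy^am$ on $(0,11/10)$, and comparison with the
corresponding ODE gives $m(y)\le Cm(1)\le Cz(0,1)$. For (c) see \cite{stv}. Part (d) follows by
subtracting the extension of a Riesz potential; see also \cite[Section 5]{alp}.

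The next lemma is a nondegeneracy property, proved with the barrier customary in obstacle
problems.

\begin{lemma}\label{lem:ext}
There is $\eta_0>0$, uniform for $s$ in compact subsets of $(0,1)$, with the following property.
Let $\kappa>0$ and let $z$ be $L_a$-harmonic in $B_1^+$ and continuous up to $B_1'$, with
\[
\dn z\le-\kappa\ \text{ on }\{z(\cdot,0)>0\},\qquad z\le\eta_0\kappa\ \text{ in }B_1^+.
\]
Then $z(\cdot,0)\le0$ in $B'_{1/2}$.
\end{lemma}

\begin{proof}
For $x_0\in B'_{1/2}$ let
\[
\psi=\frac{\kappa}{4s}\Big(\frac{1+a}{N}|x-x_0|^2-y^2+2y^{2s}\Big).
\]
Then $L_a\psi=0$ and $\dn\psi=-\kappa$. Since $y^2\le y^{2s}$, we have $\psi\ge0$ in
$B^+_{1/2}(x_0)$, and $\psi\ge\eta_0\kappa$ on the spherical part of its boundary if $\eta_0$ is
small. Testing with $(z-\psi-t)^+$, $t>0$, gives $z\le\psi$. Hence $z(x_0,0)\le0$.
\end{proof}

For any $k$-tuple $(z_1,\dots,z_k)$ of numbers or functions, put
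$\hat z_i=z_i-\sum_{j\ne i}b_{ij}z_j$. As $b_{12}b_{21}=1$, we have
\begin{equation}\label{eq:alg}
\hat z_1+b_{12}\hat z_2=-\sum_{j\ge3}(b_{1j}+b_{12}b_{2j})z_j .
\end{equation}

\begin{definition}
Let $B^+$ be a half-ball or $\R^{N+1}_+$. The class $\cS_s(B^+,\Lambda)$ consists of the
$k$-tuples $\bv$ of nonnegative $L_a$-harmonic functions, continuous and $H^{1;a}_{\loc}$ up to
the flat boundary, whose traces satisfy $u_iu_j=0$ for $i\ne j$, and for which there are
measurable functions $|F_i|\le\Lambda u_i$ such that
\begin{equation}\label{eq:class}
\dn v_i\le F_i,\qquad \dn\hat v_i\ge\hat F_i,\qquad
\dn\hat v_i=\hat F_i\ \text{ on }\{u_i>0\}.
\end{equation}
\end{definition}

Observe that $\{\hat v_i(\cdot,0)>0\}=\{u_i>0\}$, and that $\hat F_i=F_i$ on this set. The class
is invariant under multiplication by positive constants, and passing to $\bv((x_0,0)+rX)$
replaces $\Lambda$ by $\Lambda r^{2s}$. We will often use the following consequence of
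segregation: on a ball of $\R^N$, either one trace is everywhere positive, or all the traces
vanish at a common point.

\begin{lemma}[{cf.\ \cite[Proposition 5.1]{vz}}]
A limiting profile belongs to $\cS_s(B_1^+,\Lambda)$, with $F_i=f_i(x,u_i)$ and $\Lambda$ the
Lipschitz constant of the reaction terms.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lin}(a) the approximating solutions also converge weakly in $H^{1;a}_{\loc}$.
Testing with a cut-off function gives $\beta\int_Ku_{i,\beta}^pu_{j,\beta}^p\le C_K$ for compact
$K$, whence $u_iu_j=0$. Moreover
\[
\dn\hat v_{i,\beta}=\hat f_i+\beta\sum_{j\ne i}\ \sum_{l\ne i,j}
b_{ij}a_{jl}\,u_{j,\beta}^pu_{l,\beta}^p ,
\]
so both inequalities in \eqref{eq:class} hold. On a compact $K\subset\{u_i>0\}$ the integrals
$\beta\int_Ku_{j,\beta}^p$ are bounded and $u_{l,\beta}\to0$ uniformly, for $j,l\ne i$. This gives
the equality.
\end{proof}

We measure the size of the species at the point $x_0$ and scale $r$ by
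\[
h_i(x_0,r)=v_i(x_0,r),\qquad h(x_0,r)=\sum_ih_i(x_0,r).
\]
In the next two lemmas the constants depend on $N$, $k$, $(a_{ij})$, $\Lambda$, and are uniform
for $s$ in compact subsets of $(0,1)$.

\begin{lemma}\label{lem:sizes}
Let $\bv\in\cS_s(B_{2r}^+(x_0),\Lambda)$, $r\le1$. Then
\begin{itemize}
\item[(i)] $\sup_{B_r^+(x_0)}v_i\le Ch_i(x_0,r)$;
\item[(ii)] $h_i(x_0,\rho)\ge c(\rho/r)^{2s}h_i(x_0,r)$ for $0<\rho\le r$;
\item[(iii)] if $u_i\not\equiv0$ in $B'_{r/2}(x_0)$, then $h_i(x_0,r)\ge c\,h(x_0,r)$.
\end{itemize}
If $\Lambda=0$, the restriction $r\le1$ is not needed.
\end{lemma}

\begin{proof}
We may take $x_0=0$, $r=1$. Parts (i) and (ii) follow from Lemma \ref{lem:lin}(a),(b) and the
interior Harnack inequality. On the open set $\{u_i>0\}\cap B_1'$ the other traces vanish, so that
$\dn v_j\le-ch_j$ there for $j\ne i$, by Lemma \ref{lem:lin}(b),(c). On this set, by
\eqref{eq:class} and (i),
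\[
\dn v_i=F_i+\sum_{j\ne i}b_{ij}\dn v_j\le Ch_i-c\sum_{j\ne i}h_j .
\]
If $h_i/h$ is small enough, Lemma \ref{lem:ext} applies to $v_i$ and gives $u_i\equiv0$ in
$B'_{1/2}$.
\end{proof}

\begin{lemma}\label{lem:comp}
If $\bv\in\cS_s(B_2^+,1)$ and $v_i\le1$ for all $i$, then
$\|\bv\|_{\C^{0,\alpha}(B_1^+)}\le C$ for some $\alpha>0$. Consequently, let
$\bv_n\in\cS_{s_n}(B^+_{R_n},\Lambda_n)$ be locally uniformly bounded, with $s_n\to s\in(0,1)$,
$R_n\to\infty$ and $\Lambda_n\to0$. Then a subsequence converges, locally uniformly in
$\overline{\R^{N+1}_+}$, to an element of $\cS_s(\R^{N+1}_+,0)$.
\end{lemma}

\begin{proof}
First let $x_0\in B'_{3/2}$ be a common zero of the traces. The functions
$\tilde v_i=v_i+y^{2s}/(2s)$ are subsolutions; let $m_i(r)=\sup_{B_r^+(x_0)}\tilde v_i$. If $u_i$
vanishes on at least half of $B'_{r/2}(x_0)$, we apply Lemma \ref{lem:lin}(b), and then the weak
Harnack inequality, to $m_i(r)-\tilde v_i$. This gives $m_i(r/2)\le(1-c)m_i(r)$. For each $r$, at
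most one index fails this condition. Looking at the radii $2^{-1},\dots,2^{-n}$, we find an index
$l$ such that
\[
m_j(r)\le C(1-c)^{n/2}\qquad\text{for all }j\ne l,\quad r=2^{-n-1}.
\]
For a suitable $C$, the function $\hat v_l+\sum_{j\ne l}b_{lj}m_j(r)+C(r^{2s}-y^{2s})$ is a
supersolution in $B_r^+(x_0)$ and lies above $v_l$. Since $\hat v_l(x_0,0)=0$, the two parts of
Lemma \ref{lem:lin}(a) yield
$\sup_{B^+_{r/2}(x_0)}v_l\le C\big(\sum_{j\ne l}m_j(r)+r^{2s}\big)$. Hence
\begin{equation}\label{eq:decay0}
\sup_{B_r^+(x_0)}|\bv|\le Cr^\alpha\qquad\text{for }r\le1/2 .
\end{equation}

Now let $x_0\in B_1'$, and let $d$ be the smaller of $1/4$ and the distance from $x_0$ to the
common zeros. For $r\ge d/2$, \eqref{eq:decay0} gives
$\osc_{B_r^+(x_0)}\bv\le Cr^\alpha$. In $B'_d(x_0)$ one trace $u_i$ is positive and the others
vanish. We apply Lemma \ref{lem:lin}(c) to $v_j$, $j\ne i$, and Lemma \ref{lem:lin}(d) to
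$\hat v_i$. After decreasing $\alpha$, we obtain for $r\le d/2$
\[
\osc_{B_r^+(x_0)}\bv\le C(r/d)^\alpha\Big(\sup_{B_d^+(x_0)}|\bv|+d^{2s}\Big)\le Cr^\alpha .
\]
Together with interior estimates, this proves the H\"older bound.

For the last assertion, the convergence is smooth in $\{y>0\}$. The energies are locally bounded
by Lemma \ref{lem:lin}(a), so the strip $\{y<t\}$ contributes $O(t^{1-s_n})$ to the weak
formulation. Thus \eqref{eq:class} passes to the limit.
\end{proof}

\section{The blow-up argument}

This section is devoted to the following proposition, which rules out multiple junctions.

\begin{proposition}\label{prp:notriple}
There is $s_0>1/2$, depending only on $N$, $k$, $(a_{ij})$, with the following property. For every
$s<s_0$ and $\Lambda\geq0$ there is $\rho_0>0$ such that, if $\bv\in\cS_s(B_1^+,\Lambda)$ and
$x_0\in B'_{1/2}$, then $B'_{\rho_0}(x_0)$ meets at most two of the sets $\{u_i>0\}$.
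\end{proposition}

The proof takes several steps. We begin with the behavior at infinity of entire profiles, whose
traces we denote by $U_i$.

\begin{lemma}\label{lem:down}
Let $\bV\in\cS_s(\R^{N+1}_+,0)$. Then $|\bV(X)|\le C(1+|X|)^{2s}$, and every sequence $R\to\infty$
has a subsequence along which
\[
R^{-2s}V_i(RX)\to\kappa_iy^{2s}\quad\text{locally uniformly},
\qquad\text{with }\kappa_i\ge0,\ \hat\kappa_i\le0 .
\]
\end{lemma}

\begin{proof}
The growth bound follows from Lemma \ref{lem:sizes}(i),(ii), and compactness from Lemma
\ref{lem:comp}. By the maximum principle, $V_i$ lies above the Poisson extension of any compactly
supported continuous function between $0$ and $U_i$. Therefore
$\int U_i(1+|x|)^{-N-2s}dx<\infty$. By dominated convergence,
$R^{-N-2s}\int_{|x|<KR}U_i\to0$ for every $K$, so the limits have zero trace. Lemma
\ref{lem:lin}(c), applied on large half-balls, shows that they are multiples of $y^{2s}$.
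Finally, $-2s\hat\kappa_i\ge0$ by \eqref{eq:class}.
\end{proof}

For the Liouville theorem we use an inequality of Beckner, Kenig and Pipher (see \cite{ck} and
\cite[Chapter 12]{csbook}). If $\gamma$ is the standard Gaussian measure of $\R^{N+1}$, and
$\phi_\pm\in H^1(\gamma)$ are continuous and nonzero, with $\phi_+\phi_-=0$, then
\begin{equation}\label{eq:bkp}
\frac{\int|\nabla\phi_+|^2d\gamma}{\int\phi_+^2\,d\gamma}+
\frac{\int|\nabla\phi_-|^2d\gamma}{\int\phi_-^2\,d\gamma}\ge2 .
\end{equation}

\begin{lemma}\label{lem:gauss}
If $a\ge0$, then \eqref{eq:bkp} also holds on $\R^{N+1}_+$ for the probability measure
$d\gamma_a=c\,y^ae^{-|X|^2/2}dX$.
\end{lemma}

\begin{proof}
Let $\Theta:\R\to(0,\infty)$ be the increasing map which carries the one-dimensional Gaussian
measure to $c\,y^ae^{-y^2/2}dy$. It suffices to show that $\Theta'\le1$, for then we can apply
\eqref{eq:bkp} to $\phi_\pm(x,\Theta(t))$. This is a case of Caffarelli's contraction theorem
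\cite{caf}, and can be checked directly. Let $I_0(q)$ and $I(q)$ be the two densities, evaluated
at their respective $q$-quantiles. Then $\Theta'=I_0/I$, $I_0I_0''=-1$ and
$II''=-1-a/y^2\le-1$. Since $I_0(0)=I_0(1)=0$, if $I_0-I$ were positive somewhere it would have a
positive interior maximum. There we would have $0\ge I_0''-I''\ge1/I-1/I_0>0$.
\end{proof}

\begin{lemma}\label{lem:liou}
Let $s\le1/2$ and $\bV\in\cS_s(\R^{N+1}_+,0)$, with $\bV(0,0)=0$. Then $U_i\equiv0$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$. By \eqref{eq:class} and Kato's inequality, $z^\pm_R(X)=\hat V_i^\pm(RX)$ are
subsolutions. Suppose that both are nonzero, and let $H_\pm(R)=\int(z^\pm_R)^2d\gamma_a>0$. We
test with $z^\pm_Re^{-|X|^2/2}$, which is legitimate by the growth bound and Lemma
\ref{lem:lin}(a), and find
\[
\int|\nabla z^\pm_R|^2d\gamma_a\le\int z^\pm_R\,X\cdot\nabla z^\pm_R\,d\gamma_a
=\frac R2H_\pm'(R).
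\]
By Lemma \ref{lem:gauss}, $R^{-4}H_+(R)H_-(R)$ is nondecreasing. On the other hand Lemma
\ref{lem:down} gives $H_-(R)=O(R^{4s})$ and, because $\hat\kappa_i\le0$, $H_+(R)=o(R^{4s})$. Since
$8s\le4$, this is a contradiction.

Thus $\hat V_i$ does not change sign. If $\hat V_i\ge0$, it is a nonnegative supersolution
vanishing at the origin, hence it is zero. In all cases $\hat V_i\le0$, and so $U_i\equiv0$.
\end{proof}

We now blow up near a junction. Suppose that
\begin{equation}\label{eq:seq}
\begin{gathered}
\bv_n\in\cS_{s_n}(B_1^+,1),\quad s_n\to s\in(0,1),\quad x_n\in B'_{1/2},\quad
r_n\to0,\quad\rho_n/r_n\to0,\\
u_{i,n}\not\equiv0\text{ in }B'_{\rho_n}(x_n)\text{ for three indices }i .
\end{gathered}
\end{equation}
After passing to a subsequence and relabeling, these indices are $1,2,3$. Let
\[
\bV_n(X)=\frac{\bv_n((x_n,0)+r_nX)}{h_n(x_n,r_n)} .
\]
By Lemma \ref{lem:sizes}(i),(ii) this sequence is locally bounded. By Lemma \ref{lem:comp} a
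subsequence converges to some $\bV\in\cS_s(\R^{N+1}_+,0)$, which we call a \emph{junction limit}.
The traces of $\bv_n$ have a common zero in $B'_{\rho_n}(x_n)$, so $\bV(0,0)=0$. Also
$\sum_jV_j(0,1)=1$ and, by Lemma \ref{lem:sizes}(iii),
\begin{equation}\label{eq:compar}
V_i(0,R)\ge c\sum_jV_j(0,R)\qquad\text{for }i=1,2,3\text{ and all }R>0 .
\end{equation}
The next lemma holds for every $s\in(0,1)$.

\begin{lemma}\label{lem:junction}
A junction limit satisfies $\sum_jV_j(0,R)=o(R^{2s})$ as $R\to\infty$. In particular, none of
$U_1,U_2,U_3$ vanishes identically.
\end{lemma}

\begin{proof}
Otherwise, along some sequence $R\to\infty$, the limit in Lemma \ref{lem:down} is nonzero. By
\eqref{eq:compar} we have $\kappa_3>0$, so by \eqref{eq:alg} one of $\hat\kappa_1$,
$\hat\kappa_2$ is negative, say the first. Consider
\[
z(X)=R^{-2s_n}\hat V_{1,n}(RX)-\hat\kappa_1y^{2s_n}.
\]
Choosing first $R$ and then $n$ large, we can make $\sup_{B_1^+}|z|$ as small as we like. On
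$\{z(\cdot,0)>0\}=\{U_{1,n}(R\,\cdot)>0\}$, the equality in \eqref{eq:class} gives
$\dn z=2s_n\hat\kappa_1+o(1)\le s\hat\kappa_1<0$ for $n$ large. By Lemma \ref{lem:ext},
$U_{1,n}\equiv0$ in $B'_{R/2}$, against \eqref{eq:seq}.

If $U_i\equiv0$ for some $i\le3$, then $V_i=\kappa y^{2s}$ by Lemma \ref{lem:lin}(c) and the growth
bound, and $\kappa>0$ by \eqref{eq:compar}. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:notriple}]
By scaling we may assume $\Lambda=1$. If the statement is false, then the conclusion fails either
for some $s\le1/2$, or along a sequence $s_n\downarrow1/2$. In both cases we obtain
\eqref{eq:seq} with $s\le1/2$, $\rho_n=n^{-2}$ and $r_n=n^{-1}$. The traces of the junction limit
vanish by Lemma \ref{lem:liou}, and this contradicts Lemma \ref{lem:junction}.
\end{proof}

\section{Uniform separation bounds}\label{sec:gap}

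We are left with regions occupied by at most two species, where the system reduces to a scalar
equation. For a unit vector $e\in\R^N$ and $\tau>0$ we write
$D_\tau z=\big(z(x+\tau e,y)-z(x,y)\big)/\tau$.

\begin{lemma}\label{lem:two}
Let $s\in(0,1)$, and let $\bv$ be a limiting profile with $u_l\equiv0$ in $B'_{4\rho}(x_0)$ for all
$l\ge3$, where $x_0\in B'_{1/2}$ and $\rho\le1/8$. Put $w=v_1-b_{12}v_2$,
$F=f_1(x,u_1)-b_{12}f_2(x,u_2)$ and $\sigma=\sum_{l\ge3}v_l(0,1/2)$. Then, on $B'_{2\rho}(x_0)$,
\begin{equation}\label{eq:two}
\dn w=F-\xi,\qquad-\lambda_-\le\xi\le\lambda_+,\qquad
\xi=\pm\lambda_\pm\ \text{ on }\{\pm w(\cdot,0)>0\},
\end{equation}
for smooth functions $\lambda_\pm$ with $c\sigma\le\lambda_\pm\le C\sigma$ and
$|\nabla\lambda_\pm|\le C\sigma$. Furthermore $|\nabla_xw|\le C$ in $B_\rho^+(x_0)$, and
$\Lip F\le C$ in $B_\rho'(x_0)$. The constants depend only on $\rho$ and on the quantities listed
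in Theorem \ref{thm:gap}.
\end{lemma}

\begin{proof}
For $l\ge3$ let $\mu_l=-\dn v_l$. By Lemma \ref{lem:lin}(b),(c), Lemma \ref{lem:sizes}(i) and the
Harnack inequality, $\mu_l$ is smooth in $B'_{2\rho}(x_0)$ and comparable to $v_l(0,1/2)$, and
$|\nabla\mu_l|\le Cv_l(0,1/2)$. Let
\[
\lambda_+=\sum_{l\ge3}b_{1l}\mu_l,\qquad\lambda_-=b_{12}\sum_{l\ge3}b_{2l}\mu_l .
\]
Then $\dn\hat v_1=\dn w+\lambda_+$ and $b_{12}\dn\hat v_2=-\dn w+\lambda_-$, while
$\hat F_1=F=-b_{12}\hat F_2$. Thus \eqref{eq:two} is a restatement of \eqref{eq:class} for
$i=1,2$.

If $w(x',0)>w(x,0)$, then either $w(x',0)>0$ or $w(x,0)<0$. Therefore \eqref{eq:two} implies
\begin{equation}\label{eq:mono}
D_\tau\xi\ge-\max(\Lip\lambda_+,\Lip\lambda_-)\qquad\text{a.e.\ on }\{D_\tau w(\cdot,0)>0\}.
\end{equation}
Since $u_1=w^+$ and $b_{12}u_2=w^-$ on the flat boundary, we also have
$|D_\tau F|\le C(1+|D_\tau w|)$. By Kato's inequality, $(D_\tau w)^+$ is a subsolution with source
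$C(1+(D_\tau w)^+)$. Its weighted $L^1$ norm is bounded by the energy of $w$, which is controlled
by Lemma \ref{lem:lin}(a). The same lemma then gives $D_\tau w\le C$ in $B_\rho^+(x_0)$, for all
$e$ and small $\tau$.
\end{proof}

The next lemma says that two phases can be close only if the slope is large compared with the
forcing. In the critical case $s=1/2$, the slope moreover loses a fixed amount at each scale.

\begin{lemma}\label{lem:slope}
Given $K\ge1$ and $s\in(0,1)$, there are $\theta\in(0,1/4)$ and $\eta_1,\eta>0$ with the following
property. Let $w$ be $L_a$-harmonic in $B_2^+$, continuous up to $B_2'$, and satisfy
\eqref{eq:two} on $B_2'$, where
\[
K^{-1}\le\lambda_\pm\le K,\qquad\Lip\lambda_\pm,\ \Lip F,\ \|F\|_\infty\le\eta .
\]
Suppose that $w(\cdot,0)$ takes both signs in $B'_\theta$, and that
$M(r):=\sup_{B_r^+}|\nabla_xw|$ is finite for $r=2$. Then
\begin{itemize}
\item[(i)] $M(2)\ge\eta_1$;
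\item[(ii)] if $s=1/2$, then $M(\theta)\le M(2)-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=M(2)$ and assume $\eta\le1/(2K)$.

\emph{Proof of} (i). Fix $\phi\in\C_0^\infty(B_1')$ with $\phi\geq0$ and $\int\phi=1$, and let
$m(y)=\int w(x,y)\phi(x)\,dx$ for $0\le y\le1$. Then
\[
(y^am')'=y^a\int\nabla_xw\cdot\nabla\phi\,dx=O(M)\,y^a ,
\]
so $m(y)=m(0)+Ay^{2s}+O(M)$ for some $A\in\R$. We have $|w(x,y)-m(y)|\le2M$ for $x\in B_1'$, and
the trace of $w$ has a zero in $B_1'$. Hence $z=w-Ay^{2s}$ satisfies $|z|\le CM$ in $B_1^+$. If
$A\le0$, then on $\{z(\cdot,0)>0\}$
\[
\dn z=F-\lambda_++2sA\le-1/(2K).
\]
If $A\ge0$, the same holds for $-z$. Were $CM\le\eta_0/(2K)$, Lemma \ref{lem:ext} would show that
$w(\cdot,0)$ does not change sign in $B'_{1/2}$. This proves (i), with $\eta_1$ independent of
$\theta$ and $\eta$.

\emph{Proof of} (ii). Now $a=0$. Suppose that $\partial_ew(X_0)>M-\eta$ for some
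$X_0\in B_\theta^+$ and some unit vector $e\in\R^N$. By \eqref{eq:mono}, $(D_\tau w)^+$ is a
subsolution with source $2\eta$. Hence
\[
Z=M-(D_\tau w)^++2\eta(2-y)
\]
is a nonnegative supersolution in $B^+_{2-\tau}$, and $Z(X_0)\le5\eta$ for small $\tau$. By the
weak Harnack inequality, $\int_{B^+_{3/2}}Z\le C\eta$. Since $|D_\tau w|\le M$, we have
$0\le M-D_\tau w\le2Z$. Letting $\tau\to0$, we see that the nonnegative harmonic function
$\Psi=M-\partial_ew$ satisfies $\Psi(0,1)\le C\eta$. Lemma \ref{lem:lin}(b), applied to vertical
translates of $\Psi$, gives
\begin{equation}\label{eq:slices}
\int_{B_1'}\Psi(x,y)\,dx\le C\eta\qquad\text{for }0<y\le1 .
\end{equation}

We have $|\nabla_xw-Me|^2\le2M\Psi$ and $M\ge\eta_1$. So the $1$-Lipschitz functions
$w(\cdot,y)/M$ have gradient within $C(\eta/\eta_1)^{1/2}$ of $e$ in $L^2(B_1')$. If $\eta$ is
small in terms of $\eta_1$ and $\theta$, it follows that the oscillation of $w(x,y)/M-x\cdot e$
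over $x\in B_1'$ is at most $\theta$. By continuity this also holds for $y=0$. As the trace has a
zero in $B_\theta'$, we get $|w(x,0)/M-x\cdot e|\le2\theta$ in $B_1'$. Therefore
\[
\xi=\lambda_+\ \text{ where }x\cdot e>2\theta,\qquad
\xi=-\lambda_-\ \text{ where }x\cdot e<-2\theta .
\]
Fix a nonzero, radially nonincreasing $\varphi\in\C_0^\infty(\{|X|<1\})$. Then $\partial_e\varphi$
and $x\cdot e$ have opposite signs, and so
\[
\int_{B_1'}\xi\,\partial_e\varphi\le-\frac1K\int_{\{|x\cdot e|>2\theta\}}|\partial_e\varphi|
+K\int_{\{|x\cdot e|\le2\theta\}}|\partial_e\varphi|\le-c(K)<0,
\]
provided $\theta$ is small in terms of $K$. On the other hand $\partial_y\varphi=0$ on $\{y=0\}$,
and in particular $\int_{B_1^+}\Delta\varphi=0$. Integrating by parts and using
\eqref{eq:slices},
\[
\int_{B_1'}(F-\xi)\,\partial_e\varphi=\int_{B_1^+}\nabla w\cdot\nabla\partial_e\varphi
=\int_{B_1^+}\partial_ew\,\Delta\varphi=-\int_{B_1^+}\Psi\,\Delta\varphi=O(\eta).
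\]
Since $|F|\le\eta$, we reach a contradiction for $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $i=1$, $j=2$. Take $x_0\in B'_{1/2}$ and $x'$ with $u_1(x_0)>0$ and $u_2(x')>0$, and put
$d=|x'-x_0|$. Let $\rho=\min(\rho_0/4,1/8)$, with $\rho_0$ from Proposition \ref{prp:notriple}.
Since $\sigma\le k\bar m$, we may assume $d<\rho$. Then no other species is present in
$B'_{4\rho}(x_0)$, and Lemma \ref{lem:two} applies. For $d<r\le\rho/2$ let
\[
w_r(X)=\frac{w((x_0,0)+rX)}{\sigma r^{2s}} .
\]
This function satisfies \eqref{eq:two} on $B_2'$, with coefficients
$\lambda_\pm(x_0+r\,\cdot)/\sigma$ and $F(x_0+r\,\cdot)/\sigma$. The former lie in a fixed
interval $[K^{-1},K]$ and have Lipschitz constant at most $Cr$. The latter has Lipschitz constant
and supremum at most $Cr/\sigma$, because $F$ vanishes at a common zero of the traces between
$x_0$ and $x'$. Hence, for a suitable $c_1>0$, Lemma \ref{lem:slope} applies to $w_r$ whenever
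\begin{equation}\label{eq:range}
2d/\theta\le r\le c_1\sigma .
\end{equation}
If this range is empty then $d\ge c\sigma$, which is stronger than the claim. Assume it is not,
and let $M(r)=\sup_{B_r^+(x_0)}|\nabla_xw|\le C$.

If $s<1/2$, Lemma \ref{lem:slope}(i) with $r=2d/\theta$ gives
$M(2r)\,r^{1-2s}\ge\eta_1\sigma$. Thus $d\ge c\sigma^{1/(1-2s)}$.

If $s=1/2$, Lemma \ref{lem:slope}(ii) gives $M(\theta r)\le M(2r)-\eta\sigma$ in the range
\eqref{eq:range}. Since $0\le M\le C$, at most $C/\sigma$ of the radii
$c_1\sigma(\theta/2)^m$, $m\geq0$, can lie in this range. Therefore
$d\ge c\sigma e^{-C/\sigma}\ge e^{-C'/\sigma}$.

The last assertion follows by applying the estimate in a small half-ball around any point of
$B_1'$.
\end{proof}

\section{Further properties of the segregation profiles}

It remains to prove Theorems \ref{thm:reg}, \ref{thm:sharp} and \ref{thm:triple}. For the first
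we rely on two known results about the obstacle problem.

The first is \cite[Theorem 2.5]{cds}, which sharpens \cite{css}. Let $U$ be continuous in a ball
of $\R^N$ and integrable against $(1+|x|)^{-N-2s}$, and let $\min\{(-\Delta)^sU-g,U\}=0$ in the
ball, with $g\in\C^{0,\alpha}$ for some $\alpha>1-s$. Then $U$ is locally $\C^{1,s}$, and its free
boundary is $\C^{1,\gamma}$ near every point $x_0$ at which $U$ is not $o(|x-x_0|^{1+s})$.

The second concerns the thin obstacle problem
\begin{equation}\label{eq:thin}
L_aW=0,\qquad W(\cdot,0)\ge0,\qquad\dn W\ge0,\qquad\dn W=0\ \text{ on }\{W(\cdot,0)>0\}.
\end{equation}
Here the free boundary is analytic near the points just described \cite{krs}. As a whole, it has
locally finite $(N-1)$-dimensional Minkowski content and is countably $(N-1)$-rectifiable
\cite[Theorems 1.1 and 1.2]{fs}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $x_0\in S_i$. By Theorem \ref{thm:gap}, the other traces vanish in a ball around $x_0$. In
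this ball $\hat v_i$ has trace $u_i$, which is locally Lipschitz by Lemma \ref{lem:two}, and
\eqref{eq:class} reads
\[
\dn\hat v_i\ge f_i(x,u_i),\qquad\text{with equality on }\{u_i>0\}.
\]
Let $U=\zeta u_i$, where $\zeta$ is a cut-off function supported in the ball and equal to $1$ near
$x_0$. The difference between $\hat v_i$ and the extension of $U$ has zero trace near $x_0$. By
Lemma \ref{lem:lin}(c) and \cite{cs}, $(-\Delta)^sU$ and a positive multiple of $\dn\hat v_i$
differ there by a smooth function. Thus $U$ solves the stated obstacle problem with Lipschitz
$g$, and \cite{cds} applies. If $f_i(x,t)=0$ for small $t$, then $\hat v_i$ solves
\eqref{eq:thin} near each point of $\Gamma_i$, and \cite{krs,fs} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We solve $(P)_\beta$ with bounded nonnegative data $g_i\in H^{1;a}(B_1^+)$ on the spherical
boundary. A solution with $0\le v_i\le\sup g_i$ is given by Schauder's theorem, applied in
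$L^2(B_1')^k$ to the map which sends $(\bar u_i)$ to the traces of the solutions of the linear
problems $\dn v_i=-\beta v_i\sum_{j\neq i}a_{ij}\bar u_j$. By \cite[Theorem 1.6]{vz}, these
solutions converge along a subsequence to a limiting profile.

(1) Take $g_1=x_1^+$, $g_2=x_1^-/b_{12}$ and $g_l=\eps y^{2s}$ for $l\ge3$. By comparison,
$\eps y^{2s}\le v_l\le\eps$ for $l\ge3$. For finite $\beta$, the function $w=v_1-b_{12}v_2$
satisfies
\[
|\dn w|=\beta\Big|\sum_{l\ge3}(a_{1l}u_1-b_{12}a_{2l}u_2)u_l\Big|\le-C\sum_{l\ge3}\dn v_l .
\]
So $\pm(w-x_1)+C\sum_{l\ge3}v_l$ are subsolutions, and $|w-x_1|\le C\eps$. These bounds pass to
the limit $\beta\to\infty$. For small $\eps$ they show that $v_1$, $v_2$ are nontrivial and, by
the Harnack inequality, that $h(0,1/2)\ge c$. By Lemma \ref{lem:sizes}(iii), $u_l\equiv0$ in
$B'_{1/4}$ for $l\ge3$. By Lemma \ref{lem:two}, $|\dn(w-x_1)|\le C\eps$ in $B'_{1/8}$. We can now
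apply Lemma \ref{lem:lin}(d) to $(w-x_1)/(C\eps)$.

The trace of $w$ has a zero $\bar x$ with $|\bar x|\le C\eps$. For $s\le1/2$ and small $t>0$ we
get
\[
\pm w(\bar x\pm te_1,0)\ge t-C\eps\,\omega(t),
\]
where $\omega(t)=t^{2s}$ if $s<1/2$ and $\omega(t)=t\log(e/t)$ if $s=1/2$. The right hand side is
positive for $t=C'\eps^{1/(1-2s)}$ and $t=e^{-c/\eps}$, respectively. This bounds the distance
between $S_1$ and $S_2$. For $s>1/2$, the trace of $w$ is within $C\eps$ of $x_1$ in
$\C^{1,\alpha}(B'_{1/16})$, and the claim follows from the implicit function theorem.

(2) Let $W=c(\varrho+x_1)^s(x_1-s\varrho)$, with $\varrho=(x_1^2+y^2)^{1/2}$, be the homogeneous
solution of \eqref{eq:thin} with trace $(x_1^+)^{1+s}$. Then $\dn W$ is bounded on $B_1'$, and
$W+2Ay^{2s}\ge0$ in $B_1^+$ for a large $A$. Take $g_1=W+2Ay^{2s}$ and $g_2=g_3=Ay^{2s}$. Running
the fixed point argument among triples with $\bar u_2=\bar u_3$, we obtain solutions with
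$v_2=v_3\ge Ay^{2s}$. Testing the equation of $v_2-Ay^{2s}$ with this same function gives
\[
\beta\int_{B_1'}u_2^2(u_1+u_2)\le2sA\int_{B_1'}u_2 .
\]
By H\"older's inequality $u_2\to0$ in $L^3(B_1')$ as $\beta\to\infty$, and so both sides tend to
zero. Since $\hat v_1=v_1-2v_2$ satisfies $\dn\hat v_1=2\beta u_2^2$, and $W\dn W=0$ on $B_1'$,
\begin{align*}
\int_{B_1^+}y^a|\nabla(\hat v_1-W)|^2&=\int_{B_1'}(2\beta u_2^2-\dn W)(u_1-2u_2-W)\\
&\le2\int_{B_1'}\big(\beta u_2^2u_1+u_2\,\dn W\big)\to0 .
\end{align*}
Thus in the limit $u_1=(x_1^+)^{1+s}$.
\end{proof}

We turn to the size of $T$. The sets $S_i$ and $T$ make sense for every
$\bv\in\cS_s(B_1^+,1)$. To such a $\bv$ we associate the nonnegative measures
\[
\nu_0=\sum_i(F_i-\dn v_i)\ \text{ on }B_1',\qquad
\nu_1=\sum_i\div\big(y^a\nabla|\nabla_xv_i|\big)\ \text{ on the open set }B_1^+ .
\]
The second one is nonnegative because $|\nabla_xv_i|$ is a multiple of the average over $e$ of the
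functions $|\partial_ev_i|$, which are $L_a$-subharmonic in $\{y>0\}$. We show that both measures
are large near $T$.

\begin{lemma}\label{lem:mass}
There are $\delta\in(0,1)$, $c>0$ and $K\geq1$, depending only on $N$, $k$, $s$, $(a_{ij})$, such
that for $\bv\in\cS_s(B_1^+,1)$, $x_0\in T\cap B'_{1/2}$ and $r\le K^{-2}$,
\[
\nu_0(B'_{Kr}(x_0))\ge c\,h(0,1/2)\,r^{N-\delta},\qquad
\nu_1(B^+_{Kr}(x_0))\ge c\,h(0,1/2)\,r^{N-1-\delta}.
\]
\end{lemma}

\begin{proof}
We claim that for $K$ large, and for all $\bv$, $x_0$, $r$ as in the statement:
\begin{itemize}
\item[(A)] $h(x_0,Rr)\le\frac12R^{2s}h(x_0,r)$ for some $R\in[2,K]$;
\item[(B)] $\nu_0(B'_{Kr}(x_0))\ge K^{-1}r^{N-2s}h(x_0,r)$;
\item[(C)] $\nu_1(B^+_{Kr}(x_0))\ge K^{-1}r^{N-1-2s}h(x_0,r)$.
\end{itemize}
If one of these fails along a sequence $K\to\infty$, we obtain \eqref{eq:seq} and a junction limit
$\bV$.

If (A) fails, then $\sum_jV_j(0,R)\ge\frac12R^{2s}$ for all $R\ge2$, against Lemma
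\ref{lem:junction}.

If (B) fails, then by scaling $\dn V_i=0$ for every $i$. As $V_i\ge0$ vanishes at the origin, the
weak Harnack inequality gives $\bV\equiv0$, against the normalization.

If (C) fails, then $|\nabla_xV_i|$ is $L_a$-harmonic in $\{y>0\}$. Hence so is each of the
subharmonic functions $|\partial_eV_i|$, which must then be everywhere positive or identically
zero. Thus $\partial_eV_i$ does not change sign, for any $e$. The closed convex cone
$\{e\in\R^N:\partial_eV_i\ge0\}$, together with its opposite, covers $\R^N$, and therefore it
contains a half-space. It follows that $\{U_i>0\}$ contains a half-space unless it is empty. By
Lemma \ref{lem:junction} we obtain three pairwise disjoint half-spaces of $\R^N$. This is
impossible, since two disjoint half-spaces have opposite normals.

The claim is proved. Starting from $r$, we apply (A) repeatedly until the radius falls in
$(K^{-2},K^{-1}]$. This takes at least $\log(K^{-2}/r)/\log K$ steps, and each step at least
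halves the ratio $h(x_0,t)/t^{2s}$. By the Harnack inequality,
\[
h(x_0,r)\ge c\,r^{2s-\delta}h(0,1/2),\qquad\delta=\log2/\log K .
\]
Inserting this in (B) and (C) concludes the proof.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\bv$ is a limiting profile and $a_{ij}=a_{ji}$ for all $i\neq j$, then
$\nu_1(B^+_{3/4})<\infty$.
\end{lemma}

\begin{proof}
For a solution of $(P)_\beta$ let $G=\sum_i|D_\tau v_i|$, and let
$\epsilon_i\in\{-1,0,1\}$ be the sign of $D_\tau u_i$. By Kato's inequality and the symmetry of
the coefficients, $G$ is a subsolution with source
\[
\sum_i\epsilon_iD_\tau\big(f_i(x,u_i)\big)
-\beta\sum_{i<j}a_{ij}(\epsilon_i+\epsilon_j)D_\tau(u_i^pu_j^p).
\]
If $\epsilon_i+\epsilon_j>0$, then neither $u_i$ nor $u_j$ decreases from $x$ to $x+\tau e$; the
opposite holds if $\epsilon_i+\epsilon_j<0$. So every term of the last sum is nonnegative, and $G$
is a subsolution with source $C(1+G)$. This property passes to the limiting profile. As in Lemma
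\ref{lem:two}, we deduce that $G\le C$ in $B^+_{7/8}$, uniformly in $e$ and small $\tau$.

Hence $\varphi\mapsto C\int\varphi(x,0)\,dx-\int y^a\nabla G\cdot\nabla\varphi$ is a nonnegative
measure on $B^+_{7/8}\cup B'_{7/8}$, which equals $\div(y^a\nabla G)$ in $\{y>0\}$. Choose a
radial cut-off $\varphi$, supported in $\{|X|<7/8\}$ and equal to $1$ on $B^+_{3/4}$. Then
$\dn\varphi=0$ and $|L_a\varphi|\le Cy^a$. Integrating by parts, we see that
$\div(y^a\nabla G)$ has mass at most $C$ in $B^+_{3/4}$. We let $\tau\to0$ and average over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Near a point of $B_1'\setminus T$ at most two traces are nonzero. By Lemma \ref{lem:two}, applied
in a small half-ball, $v_i-b_{ij}v_j$ has bounded conormal derivative there, and the first
assertion follows from Lemma \ref{lem:lin}(d). Part (1) is contained in Proposition
\ref{prp:notriple}.

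For (2) and (3), by scaling and covering we may assume $\Lambda\le1$ and consider only
$T\cap B'_{1/2}$. If this set is nonempty, then $h(0,1/2)>0$. For small $r$, take in it a maximal
family of $n(r)$ points at mutual distance at least $2Kr$. The balls of radius $Kr$ around these
points are disjoint. The measure $\nu_0$ is finite on $B'_{3/4}$, so Lemma \ref{lem:mass} gives
$n(r)\le Cr^{-(N-\delta)}$. For symmetric coefficients, Lemmas \ref{lem:mass} and
\ref{lem:finite} give $n(r)\le Cr^{-(N-1-\delta)}$. When $N=1$ this bound tends to zero with $r$,
so $T$ is empty.
\end{proof}

\end{document}
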